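\documentclass[aps,print]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable ring-shaped quantum droplets with arbitrarily high hidden vorticity in a radially-periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one fixed radially-periodic potential supports stable ring-shaped quantum droplets with hidden vorticity, i.e., with winding numbers $\pm S$ in the two components, for every $S\geq 2$. The model is the two-dimensional Gross-Pitaevskii system with Lee-Huang-Yang terms, at the parameter values for which Liu \emph{et al.} presented numerical examples with $S\leq 8$. Self-bound rings are constructed in all remote troughs of the potential, and linearly stable ones are obtained for each $S$. Their stability boundary is located, within an explicit margin, where the flow velocity reaches the speed of sound. When the central troughs hold a vorticity-free droplet, the stability is nonlinear and holds for all time, and the $n$-th trough can carry any $S$ from $2$ to $n/17$ if $n$ is large. Nonlinear stability is also proved for any number of well-separated nested rings with independently chosen winding numbers. It persists in weakly elliptic potentials and in three dimensions under tight transverse confinement.
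\end{abstract}

\maketitle

\section{Introduction}

Binary Bose-Einstein condensates form quantum droplets (QDs) when their mean-field attraction is balanced by the Lee-Huang-Yang (LHY) repulsion \cite{Petrov,Cabrera}. Since a QD has two components, it can carry hidden vorticity (HV), with opposite winding numbers (WNs) $\pm S$ and no net angular momentum \cite{Desyatnikov,Brtka}. Such states are fragile. In free space, a stability region was found for $S=1$ in two dimensions (2D) \cite{Li}, while the 3D states examined in Ref. \cite{Kartashov} were all unstable.

Radial potentials improve the situation. QDs with equal WNs in the two components were stabilized in a radial lattice \cite{Liu22} and, up to $S=12$, in an annular well \cite{Dong}. The work closest to ours is that of Liu \emph{et al.} \cite{Liu23}, who found HV rings and nested HV patterns in the first five troughs of a radial lattice. Their examples have WNs up to $8$, and the evidence for stability consists of computed spectra and finite-time simulations. They observed that outer troughs hold higher WNs, and proposed elliptic potentials and 3D settings for further study.

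Analytical results are available for uniform counterflow, which becomes unstable at a velocity set by the speed of sound \cite{Law,Abad}. They include uniform HV states on a one-dimensional ring \cite{Chen}. These results do not settle the lattice problem, in which a ring is coupled to infinitely many empty troughs and to a continuous spectrum. A radial lattice also has bound states below that spectrum \cite{Welsh}, some of which are negative-energy excitations of the ring.

Here we treat the full 2D model of Ref. \cite{Liu23} analytically, without changing its parameters. Theorem 1 gives linearly stable HV rings for every $S\geq2$ and locates their stability boundary. Theorem 2 gives nonlinearly stable nested states, and its corollary covers weakly elliptic and tightly confined 3D settings. The idea of obtaining persistent currents as local energy minima is known from Ginzburg-Landau theory \cite{RS}. Our rings are self-bound, in the sense that their chemical potential lies below the lowest band. They are more dilute than those simulated in Ref. \cite{Liu23}, and they occupy remote troughs.

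Section II sets up the model. Single rings are treated in Sec. III and nested states in Sec. IV. Section V concludes, and the Appendix contains the estimates for the linear lattice.

\section{The model}

The scaled equations of Ref. \cite{Liu23} are, for $j=1,2$,
\begin{equation}
i\partial_t\psi_j=\mathcal H\psi_j+\left[g(|\psi_j|^2-|\psi_{3-j}|^2)-\delta g|\psi_{3-j}|^2+\Gamma(|\psi_1|^2+|\psi_2|^2)^{3/2}\right]\psi_j ,
\label{GP}
\end{equation}
where $\mathcal H=-\frac12\nabla^2+V$ and $V=V_0\cos^2(\pi r/D)$. We fix
\[
g=0.057,\quad \delta g=g/10,\quad \Gamma=0.0049,\quad D=6.25,\quad 12.63\leq V_0\leq30 ,
\]
which includes both depths, $12.63$ and $18.95$, used there. We measure $\psi_j$ in units of $\delta g/(2^{3/2}\Gamma)$. The nonlinear energy scale is then $\varepsilon=\delta g^3/(8\Gamma^2)\approx9.641\times10^{-4}$. The nonlinearity is energy-subcritical and repulsive at high density, so Eq. (\ref{GP}) is globally well posed in $H^1$ \cite{Cazenave}. For each $\mu$ it conserves
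\begin{equation}
\Omega=\sum_j(\psi_j,(\mathcal H-\mu)\psi_j)+\varepsilon\int\Big[5(|\psi_1|^2-|\psi_2|^2)^2-|\psi_1\psi_2|^2+\frac45\Big(\frac{|\psi_1|^2+|\psi_2|^2}{2}\Big)^{5/2}\Big]d^2r .
\end{equation}

The $n$-th trough is the interval $I=[(n-1)D,nD]$, with its bottom at $R=r_n=(n-\frac12)D$. We look for HV states $\psi_{1,2}=\phi(r)e^{-i\mu t\pm iS\theta}$. Setting $u=\sqrt{r/R}\,\phi$, we have to solve $L_Su=0$, where
\begin{equation}
L_l=-\frac12\frac{d^2}{dr^2}+\frac{l^2-1/4}{2r^2}+V+f(\phi)-\mu,\qquad f(\phi)=\varepsilon(\phi^3-\phi^2)\geq-\frac{4\varepsilon}{27}.
\end{equation}

\emph{Linearization.} Add a perturbation $\eta_{1,2}=r^{-1/2}(a_{1,2}+ib_{1,2})e^{\pm iS\theta}$ to $e^{i\mu t}\psi_{1,2}$. Put $a_\pm=(a_1\pm a_2)/\sqrt2$ and $b_\pm=(b_1\pm b_2)/\sqrt2$. For an azimuthal index $m\geq1$ take
\[
(a_+,b_-)=(X_1^+\cos m\theta,\;X_2^+\sin m\theta),\qquad (a_-,b_+)=(X_1^-\sin m\theta,\;-X_2^-\cos m\theta).
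\]
The remaining perturbations with this index are obtained by a rotation through $\pi/(2m)$. For $m=0$, replace the sines and cosines by $1$. The Bogoliubov-de Gennes (BdG) equations become
\begin{equation}
\partial_tX^\pm=\mp\sigma H_\mp X^\mp,\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
H_\pm=L_S+\frac{m^2}{2r^2}+\frac{Sm}{r^2}\sigma+\begin{pmatrix}U_\pm&0\\0&0\end{pmatrix},
\label{BdG}
\end{equation}
with $U_+=\varepsilon(3\phi^3-2\phi^2)$ and $U_-=42\varepsilon\phi^2$.

The quadratic part $Q(\eta)$ of $\Omega$ is a sum of positive multiples of $(X^+,H_+X^+)+(X^-,H_-X^-)$. It is conserved by Eq. (\ref{BdG}), so \emph{an eigenmode $\propto e^{\lambda t}$ with $\mathrm{Re}\,\lambda\neq0$ has $Q=0$}. By Weyl's theorem, the spectrum off the imaginary axis consists of eigenvalues. A state is called linearly stable if there are none.

\emph{The lattice.} Let $E_0$ be the bottom of the spectrum of $-\frac12d^2/dr^2+V$ on the whole line. Let $\chi>0$ be the corresponding periodic solution, equal to $1$ at the trough bottoms. With $x$ the distance from a bottom, define
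\[
Z=\int_I\chi^2,\qquad \langle F\rangle=\frac1Z\int_IF\chi^2,\qquad \rho(x)=\int_0^x\chi^{-2},\qquad\rho_0=\rho(D/2),
\]
\[
q[y]=\int\Big[\frac12y'^2+(V-E_0)y^2\Big]=\frac12\int\chi^2\big[(y/\chi)'\big]^2,
\]
\[
B_1(A)=\langle A^2\chi^2-A^3\chi^3\rangle,\qquad B_2(A)=\langle\tfrac32A^3\chi^3-A^2\chi^2\rangle=-\tfrac12AB_1'(A).
\]
The eigenvalues of $\mathcal H$ below $E_0$ have zero angular momentum, because $l^2-1/4>0$ for $l\neq0$. We write them as $E_0-d_j$, with $E_0\geq d_1\geq d_2\geq\dots$. Their eigenfunctions decay exponentially. The following facts are proved in the Appendix.

\medskip\noindent\textbf{Lemma 1.}

(a) $\chi$ decreases from each bottom to the adjacent barrier tops. Also $E_0<1.95$, $Z\geq0.89$, and both $\rho_0$ and $Z\rho_0$ exceed $3\times10^6$. Consequently $\chi^2\rho\leq x$ and $\chi\rho/\rho_0\leq0.00103$ for $x\leq D/2$.

(b) Each half of the $k$-th trough contributes at least $\Delta\int[y-y(r_k)\chi]^2$ to $q[y]$, where $\Delta\geq\max(1.89,\,1.49E_0)$.

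(c) Each trough supports a function $\tilde\chi_k\in H^1$, even about $r_k$ and equal to $1$ there, with $q[\tilde\chi_k]\leq\tau\|\tilde\chi_k\|^2$, where $\tau=0.0004\varepsilon$.

(d) $d_4\geq0.27\varepsilon$ and $d_{k+1}\leq1/(8k^2D^2)$. In particular, $d_5<0.208\varepsilon$.

(e) On $[0.8,0.99]$, $B_1$ decreases and $B_2$ increases. For $A=0.8,\,0.85,\,0.92$, respectively,
\[
B_1\geq0.1158,\ 0.1102,\ 0.0954,\qquad B_2\geq0.023,\ 0.057,\ 0.119 .
\]
Moreover, $B_1(0.99)\leq0.0863$, $B_1(0.8)-B_1(0.88)\geq0.009$, and $B_2(0.88)\leq0.114$.
\medskip

We use two standard tools. The first is the localization formula \cite{CFKS}: if $\sum_k\zeta_k^2=1$, then
\begin{equation}
Q(\eta)=\sum_kQ(\zeta_k\eta)-\frac12\sum_k\int|\nabla\zeta_k|^2|\eta|^2 .
\label{IMS}
\end{equation}
The second is a \emph{gap principle}. Suppose that the form domain of a self-adjoint operator $T$ is the sum of two subspaces, with $T\leq t_1$ on the first and $T\geq t_2$ on the second. Then $T$ has no spectrum in $(t_1,t_2)$, as one sees by pairing $(T-t)(y_2+y_1)$ with $y_2-y_1$. For example, take the closed span of the $\tilde\chi_k$, and the functions vanishing at all bottoms. This shows that the bands of the lattice lie in
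\begin{equation}
[E_0,E_0+\tau]\cup[E_0+\Delta,\infty).
\label{bands}
\end{equation}
Below, $C$ and $\kappa$ denote positive constants independent of $n$ and $m$. They are also independent of $S$, except in the proof of Theorem 1(iii).

\section{Single-ring states}

Introduce the binding energy $\beta=E_0-\mu$, the flow velocity $v=S/R$, and $\Lambda=(\beta+v^2/2)/\varepsilon$. We call $(\beta,S,n)$ \emph{admissible} if
\begin{equation}
S\geq2,\qquad\beta\geq0.04\varepsilon,\qquad B_1(0.99)+0.004\leq\Lambda\leq B_1(0.8)-0.004 .
\label{adm}
\end{equation}
The range of $\Lambda$ contains $[0.091,0.111]$ and lies in $(0,4/27)$. The speed of sound $c$ of a ring is defined by
\[
c^2=\frac{1}{2R^2M}\int_0^\infty U_+u^2dr,\qquad M=\int_0^\infty\frac{u^2}{r^2}dr .
\]

\medskip\noindent\textbf{Theorem 1.} For all large $n$ and all admissible $(\beta,S,n)$ there is an HV ring $\phi>0$, exponentially localized about the $n$-th trough. Its amplitude $A=\phi(R)$ satisfies
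\begin{equation}
0.8<A<0.99,\qquad|\Lambda-B_1(A)|<0.004,\qquad|c^2/\varepsilon-B_2(A)|<0.01 .
\label{amp}
\end{equation}

(i) If $v^2>c^2+1/(4R^2)$, the ring has a real eigenvalue $\lambda>0$ with $m=1$.

(ii) If
\begin{equation}
v^2\leq0.99c^2-0.001\varepsilon ,
\label{sub}
\end{equation}
then all eigenvalues with $m\neq S$ are imaginary, and those with $m=S$ obey $|\mathrm{Re}\,\lambda|\leq Ce^{-\kappa n}$.

(iii) Fix $\beta\in[0.108\varepsilon,0.110\varepsilon]$ outside a countable set. Then, for every $S\geq2$, the ring is linearly stable in all troughs with $n\geq n_*(S,\beta)$.
\medskip

The construction rests on a linear estimate.

\medskip\noindent\textbf{Lemma 2.} Let $x$ run inward or outward from a trough bottom. Let $w\geq0$ solve $(\chi^2w')'=2\chi^2Yw$, with $w(0)=1$ and $w\to0$ at the far end. Assume that $|Y|\leq0.15\varepsilon$ for $x<D/2$ and $Y\geq0.03\varepsilon$ for $x>D/2$. Put $\Phi=-\chi^2w'|_{x=D/2}$. Then $0\leq\Phi\rho_0\leq1.0015$, and
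\begin{align}
&|w-1+\Phi\rho|\leq0.0015,\qquad|\chi w-\chi|\leq0.0026&&\text{for }x\leq D/2,\label{in}\\
&\chi w\leq86^{1-k}(0.006\chi+0.0006)&&\text{in the $k$-th following trough.}\label{out}
\end{align}

\emph{Proof.} For $x>D/2$, $w$ is a convex function of $\int\chi^{-2}$. It is therefore nonincreasing there, and $\Phi\geq0$. For $x\leq D/2$, two integrations give
\begin{equation}
w(x)=1-\Phi\rho(x)-2\int_0^x\frac{ds}{\chi^2(s)}\int_s^{D/2}\chi^2Yw .
\label{int}
\end{equation}
Since $\chi$ decreases, the last term is at most $0.15\varepsilon(D^2/4)\max w<0.00142\max w$ in modulus. Together with $w(D/2)\geq0$ and Lemma 1(a), this proves the bound on $\Phi$ and Eq. (\ref{in}).

Let $w_e=w(D/2)$ and $w_b=w(D)$, and measure $s$ backward from $x=D$. Since $w\geq w_b$ between these points,
\[
w_e\geq w_b\Big[1+0.06\varepsilon\int_0^{D/2}\frac{ds}{\chi^2(s)}\int_0^s\chi^2\Big]\geq w_b\Big[1+0.03\varepsilon\Big(Z\rho_0-\frac{D^2}{4}\Big)\Big]\geq86w_b .
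\]
Convexity gives $\Phi\rho_0\geq w_e-w_b$, so Eq. (\ref{in}) implies $w_e\leq0.504$. Convexity also gives $w\leq w_b+w_e\rho(s)/\rho_0$ on this half-trough. Hence $\chi w\leq w_e(\chi/86+0.00103)$ on the whole trough. Repeating the step from the next barrier top, where $w\leq w_e/86$, proves Eq. (\ref{out}). $\square$

\medskip\emph{Construction of the ring.} Following the penalization idea of Ref. \cite{dPF}, replace $f(\phi)$ by $f(\min(|\phi|,1))$ in $I$ and by $f(\min(|\phi|,0.01))$ outside $I$. Minimize the resulting $\Omega$ over real HV profiles with $A=u(R)\in[0.8,0.99]$. The functional is coercive by Lemma 1(b). Its potential part is convex in $u$ outside $I$ and weakly continuous on $I$. So there is a minimizer $u=A\chi w\geq0$.

On each side of $R$, $w$ solves the equation of Lemma 2 with $Y=\beta+(S^2-1/4)/(2r^2)+f$, where $f$ is truncated. Outside $I$ we have $Y\geq0.03\varepsilon$. In $I$ we have $Y=\varepsilon\Lambda+f+O(1/n)$ with $-4\varepsilon/27\leq f\leq0$. Thus the lemma applies. For $r\leq1$, where $V>\mu+\varepsilon$, the maximum principle adds $\phi\leq\phi(1)r^S$. For large $n$ it follows that
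\begin{equation}
|\phi-A\chi|\leq0.003\quad\text{in }I,\qquad\phi\leq0.007\quad\text{outside }I,\qquad\phi\leq Ce^{-\kappa|r-R|}.
\label{prof}
\end{equation}
The truncation is therefore inactive.

It remains to exclude a kink at $R$. By Eq. (\ref{int}),
\[
\frac{u'(R-0)-u'(R+0)}{2AZ}=\frac{\Phi_{\rm in}+\Phi_{\rm out}}{2Z}+\langle Yw\rangle=\varepsilon\,[\Lambda-B_1(A)+e],\qquad|e|<0.004 .
\]
Here the fluxes contribute at most $0.0004$ to $|e|$, replacing $w$ by $1$ at most $0.0003$, and replacing $\phi$ by $A\chi$ at most $0.003$. Minimality requires this jump to be nonnegative if $A=0.8$ and nonpositive if $A=0.99$. Both cases contradict Eq. (\ref{adm}). Hence $A$ is interior, the jump vanishes, and $u$ is a positive solution.

Finally, $R^2M=[1+O(1/n)]\|u\|^2$. In $c^2/\varepsilon$, replacing the weight $u^2/\|u\|^2$ by $\chi^2/Z$ on $I$ costs at most $0.002$. Replacing $\phi$ by $A\chi$ costs at most $2.5\times0.003$. This proves Eq. (\ref{amp}).

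\medskip\emph{Energy of perturbations.} Let $\nu(r)=100\varepsilon$ in $I$ and $\nu(r)=0.01\varepsilon$ elsewhere. By Eq. (\ref{prof}),
\begin{equation}
-0.132\varepsilon\leq U_+\leq\varepsilon,\qquad|U_+|\leq0.01\nu,\qquad0\leq U_-\leq0.42\nu .
\label{Ubd}
\end{equation}
We claim that, for $l\neq0$,
\begin{equation}
(y,L_ly)\geq\int\nu y^2\qquad\text{whenever}\qquad\int\frac{uy}{r^2}=0 .
\label{perp}
\end{equation}
Indeed, by Lemma 2 the function $uR^2/(Ar^2)$ is within $0.008\sqrt Z$ of $\chi$ in $L^2(I)$. Its norm outside $I$ is at most $0.011\sqrt Z$; the condition $S\geq2$ is used here, near the origin. Hence $(\int_I\chi y)^2\leq2\times10^{-4}Z\|y\|^2$. Lemma 1(b), with $\Delta$ lowered to $101\varepsilon$, gives
\[
q[y]\geq101\varepsilon\Big(\int_Iy^2-2\times10^{-4}\|y\|^2\Big).
\]
Adding $\int(\beta+f)y^2$ and the positive centrifugal term proves Eq. (\ref{perp}), with $0.009\varepsilon\|y\|^2$ to spare.

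Now write $X=(\alpha_1u+y_1,\alpha_2u+y_2)$ with $\int uy_i/r^2=0$. Because $L_Su=0$, all cross terms vanish except those containing $U_\pm$:
\begin{align}
(X,H_\pm X)={}&M\Big[\frac{m^2}{2}(\alpha_1^2+\alpha_2^2)+2Sm\alpha_1\alpha_2\Big]+\int U_\pm(\alpha_1u+y_1)^2\notag\\
&+\tfrac12\big(y_1+y_2,L_{S+m}(y_1+y_2)\big)+\tfrac12\big(y_1-y_2,L_{S-m}(y_1-y_2)\big).
\label{ident}
\end{align}
For $m\neq S$, the second line is at least $\int\nu(y_1^2+y_2^2)$. Minimizing over $\alpha_2$, and pointwise over $y_1$, yields
\begin{equation}
(X,H_\pm X)\geq\alpha_1^2\Big[\int\frac{\nu U_\pm}{\nu+U_\pm}u^2-2v^2R^2M\Big].
\label{schur}
\end{equation}
For $H_-$, the integral is at least $\int U_-u^2/1.42\geq\varepsilon\|u\|^2$, because $\langle A^2\chi^2\rangle\geq B_1(0.8)>0.11$. Since $v^2<0.22\varepsilon$, the bracket exceeds some $\kappa>0$ for all admissible parameters. For $H_+$, Eq. (\ref{Ubd}) gives the pointwise bound $\nu U_+/(\nu+U_+)\geq0.99U_+-0.0016\varepsilon$. So the bracket exceeds some $\kappa>0$ under condition (\ref{sub}).

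These margins allow us to set aside a small fixed fraction of $\nu$ and of $m^2M\alpha_2^2$ before minimizing. In the same cases we obtain
\begin{equation}
(X,H_\pm X)\geq\kappa\big(\alpha_1^2+m^2n^{-2}\alpha_2^2+\|y_1\|^2+\|y_2\|^2\big).
\label{pos}
\end{equation}
This also holds for $m=S$ if $X$ vanishes for $r<r_*\equiv r_{60}$. Indeed, the negative term $-1/(8r^2)$ in $L_0$ is smaller than $0.001\varepsilon$ in modulus for $r\geq r_*$. For $r<r_*$ we have $y_i=-\alpha_iu$, and $u$ is exponentially small in $n$ there.

We sum Eq. (\ref{pos}) over $m$ and use the decay of $u$. Under condition (\ref{sub}), this gives
\begin{equation}
Q(\eta)\geq\kappa\Big(n^{-2}\|\eta\|^2+\int_{|r-R|>C\ln n}|\eta|^2\Big)
\label{coer}
\end{equation}
for every $\eta$ that vanishes for $r<r_*$ and has $\alpha_2=0$ in both blocks with $m=0$. These two \emph{phase conditions} remove the constant phase shifts of the components.

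\medskip\emph{Proof of (i).} Take $m=1$ and $X=(u,-2Su)$. Equation (\ref{ident}) gives
\[
(X,H_+X)=2M(\tfrac14+R^2c^2-S^2)<0 .
\]
On the other hand, $T=\sigma H_-\sigma$ is positive definite by Eq. (\ref{pos}). As in Ref. \cite{Grillakis}, this mismatch forces a real eigenvalue.

To see this, consider $H_++\lambda^2T^{-1}$ for $\lambda\geq0$. The bottom of its spectrum is continuous in $\lambda$ and negative at $\lambda=0$. It is at least $2\lambda-C$, because $H_+-T$ is bounded. So it vanishes at some $\lambda>0$. The essential spectrum lies in $[\beta,\infty)$, so zero is then an eigenvalue, with an eigenvector $X^+$. Together with $X^-=\sigma H_+X^+/\lambda$, it is an eigenmode of Eq. (\ref{BdG}) with growth rate $\lambda$. $\square$

\medskip\emph{Proof of (ii).} For $m\neq S$ both $H_\pm$ are nonnegative. A mode with $Q=0$ then has $H_\pm X^\pm=0$, and hence $\lambda=0$.

For $m=S$, let $P$ project each component onto the finitely many eigenfunctions of $\mathcal H$ with $d_j>0.02\varepsilon$. Then $\mathcal H-\mu+E_0P\geq\kappa$. Apply Eq. (\ref{IMS}) with inner and outer cutoffs $\zeta_0,\zeta_1$ that vary in $R/3<r<2R/3$. Use the last inequality for $\zeta_0\eta$ and Eq. (\ref{coer}) for $\zeta_1\eta$. The ring is exponentially small on the support of $\zeta_0$, and $\|P-P\zeta_0\|$ is exponentially small too. The gradient term is absorbed in the transition zone. Thus
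\[
Q(\eta)+E_0\|P\eta\|^2\geq\kappa n^{-2}\|\eta\|^2 .
\]
A normalized mode with $\mathrm{Re}\,\lambda\neq0$ therefore has $\|P\eta\|\geq\kappa/n$.

Write the BdG generator as $\mathcal A=\mathcal A_0+\mathcal V$, where $\mathcal A_0$ is the skew-adjoint generator for $\phi=0$. The operator $\mathcal A_0$ commutes with $P$, while $\|P\mathcal V\|+\|\mathcal VP\|\leq Ce^{-\kappa n}$. From $(\lambda-\mathcal A_0)P\eta=P\mathcal V\eta$ we get, for some $j$ and some sign,
\begin{equation}
|\lambda\pm i(d_j-\beta)|\leq Ce^{-\kappa n}.\qquad\square
\label{near}
\end{equation}

\medskip\emph{Proof of (iii).} For fixed $S$ we have $v\to0$, while $c^2\geq0.013\varepsilon$ by Eq. (\ref{amp}) and Lemma 1(e). So the parameters are admissible and condition (\ref{sub}) holds for large $n$. Only $m=S$ remains to be considered. We exclude the countably many $\beta$ for which $\mu$, or one of the numbers $E_0+d_j-2\beta$, is an eigenvalue of $\mathcal H$. The preceding proof then also works with $P$ projecting onto the states with $d_j>\beta$, and we use this $P$.

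Suppose that normalized unstable modes $\eta$ exist for a sequence $n\to\infty$. By Eq. (\ref{near}) and Lemma 1(d), along a subsequence $\lambda\to\lambda_0=\pm i\omega$, where
\begin{equation}
\omega=d_j-\beta\in(0,0.1\varepsilon]\cup[0.16\varepsilon,E_0].
\label{omega}
\end{equation}
The modes are bounded in $H^2$. The function $\xi=(1-P)\eta$ obeys $(\mathcal A-\lambda)\xi=[P,\mathcal V]\eta\to0$. Hence $(\mathcal A-\lambda_0)\zeta_k\xi\to0$ in $L^2$ for $k=0,1$. We show that both pieces $\zeta_k\xi$ tend to zero.

On the inner piece, $\mathcal A$ may be replaced by $\mathcal A_0$, and $P\zeta_0\xi\to0$. Only the angular momenta $0$ and $\pm2S$ occur. In these channels the essential spectrum of $\mathcal H$ consists of the bands. The number $\mu+\omega=E_0+d_j-2\beta$ lies outside them by Eqs. (\ref{bands}) and (\ref{omega}), and it is not an eigenvalue. Thus $\mathcal A_0-\lambda_0$ is invertible on the range of $1-P$, and $\zeta_0\xi\to0$.

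On the outer piece, all terms with $r^{-2}$ tend to zero. Along a further subsequence, $\phi(R+x)$ converges uniformly to a positive profile $\phi_\infty$ on the line. The limiting operator $L=-\frac12d^2/dx^2+V(R+x)+f(\phi_\infty)-\mu$ is nonnegative, with kernel spanned by $\phi_\infty$. The limiting generator is a relatively compact perturbation of one that is invertible at $\lambda_0$, again by Eq. (\ref{bands}). It therefore suffices to show that $\lambda_0$ is not its eigenvalue.

An eigenfunction would give $a\perp\phi_\infty$ with $L(L+U_\pm)a=\omega^2a$. Then $\omega^2$ would be an eigenvalue of $T_\pm=L^{1/2}(L+U_\pm)L^{1/2}$ on $\phi_\infty^\perp$. The proof of Eq. (\ref{perp}) gives $L\geq\nu$ on this space. By Eq. (\ref{Ubd}),
\begin{equation}
0.99L^2\leq T_\pm\leq1.42L^2 .
\label{Tbd}
\end{equation}
On functions vanishing at $x=0$, Lemma 1(b) gives $L\geq\beta-10^{-4}\varepsilon$. By the min-max principle, the nonzero spectrum of $L$ obeys the same bound. Since $-4\varepsilon/27\leq f\leq0$, the argument leading to Eq. (\ref{bands}) then places this spectrum in $[0.107\varepsilon,0.111\varepsilon]\cup[1.4E_0,\infty)$.

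Apply the gap principle to $T_\pm$, using these two spectral subspaces of $L$ and Eq. (\ref{Tbd}). The result is
\[
\omega\in[0.106\varepsilon,0.133\varepsilon]\cup[1.39E_0,\infty),
\]
which is incompatible with Eq. (\ref{omega}). Hence $\zeta_1\xi\to0$.

It follows that $\xi\to0$ in $L^2$, and by interpolation in $H^1$. Then $Q(\eta)=(P\eta,(\mathcal H-\mu)P\eta)+o(1)\leq-\kappa$. This contradicts $Q(\eta)=0$. $\square$

\medskip\emph{Trapping capacity.} Parts (i) and (ii) place the boundary at
\begin{equation}
S_{\max}\simeq\sqrt{c^2r_n^2+1/4}.
\label{Smax}
\end{equation}
For $c^2\geq0.1\varepsilon$, the undecided range of $S$ has a relative width of about $1\%$ or less. Equation (\ref{amp}) and Lemma 1(e) give three explicit consequences for large $n$.

(A) Let $2\leq S\leq n/17$, and choose $\beta$ so that $\Lambda\in[0.091,0.0914]$. Then $v^2\leq0.092\varepsilon$, $\beta\geq0.045\varepsilon$, $A>0.92$ and $c^2\geq0.109\varepsilon$. Condition (\ref{sub}) holds.

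(B) Fix $\beta\in[0.091\varepsilon,0.092\varepsilon]$ and let $2\leq S\leq n/32$. Then $v^2\leq0.026\varepsilon$, $\Lambda\leq0.105$, $A>0.85$ and $c^2\geq0.047\varepsilon$. Condition (\ref{sub}) holds for all these $S$ at one chemical potential.

(C) Take $\Lambda=B_1(0.8)-0.004$ and the largest $S$ for which $\beta\geq0.04\varepsilon$. Then $A<0.88$ and $c^2\leq0.124\varepsilon$, whereas $v^2\geq0.14\varepsilon$. The instability (i) thus occurs within the family.

The dense rings of Ref. \cite{Liu23} lie outside Theorem 1, so the following comparison is only indicative. Insert the harmonic-oscillator profile of a trough into Eq. (\ref{Smax}). In the original units, $c^2=6\Gamma I_p^{3/2}/\sqrt5-\delta gI_p/\sqrt2$, where $I_p=N(2V_0)^{1/4}/(4\pi r_n\sqrt D)$ is the peak density and $N$ is the norm. For $N=1500$, $V_0=18.95$ and $n=2,3,4,5$, this gives $S_{\max}\approx6.9,\,7.7,\,8.3,\,8.8$. The integer parts $6,7,8,8$ are the WNs of the four outer rings in the five-ring state of Ref. \cite{Liu23}.

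\section{Nested HV quantum droplets}

The modes with $d_j>\beta$ have negative energy, and such modes can destabilize a linearly stable vortex through nonlinear effects \cite{CM}. We remove them by filling the central troughs with a vorticity-free droplet, which we call the core.

\medskip\noindent\textbf{Lemma 3.} For almost every $\beta\in[0.04\varepsilon,0.111\varepsilon]$ there is an exponentially localized state $\psi_1=\psi_2=\phi_0(r)e^{-i\mu t}$ with $\phi_0>0$, for which $Q(\eta)\geq\kappa\|\eta\|^2$ on the orthogonal complement of its two phase modes.

\emph{Proof.} We first build a supersolution of $[\mathcal H+f(\phi)-\mu]\phi=0$. Apply Lemma 2 outward from $r_*$, with $Y=-0.15\varepsilon$ for $x<D/2$ and $Y=0.03\varepsilon$ beyond. The solution $w$ exists by minimization of a coercive quadratic functional. The function $W_1=\chi w\sqrt{r_*/r}$ obeys
\[
(\mathcal H-\mu)W_1=[\beta-1/(8r^2)-Y]W_1 .
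\]
It attains its maximum, which is at least $1$, at a point $\bar r\in[r_*,r_*+D/2]$. Put $W=13$ for $r\leq\bar r$ and $W=13W_1/W_1(\bar r)$ for $r>\bar r$.

For $r<\bar r$, $W$ is a supersolution because $f(13)>1.95>\mu$. From $\bar r$ to $r_*+D/2$ it is one because $f\geq-4\varepsilon/27$. Farther out, $W\leq0.086$ and $f(W)\geq-0.008\varepsilon$, which again suffices. At $\bar r$ the derivative can only jump downward.

Monotone iteration from $W$ \cite{Sattinger} yields a maximal solution $\phi_0\leq W$, which is radial and nondecreasing in $\mu$. It is positive: since $d_1>\beta$, a small multiple of the Dirichlet ground state of $\mathcal H$ in a large disk is a subsolution.

Put $\mathcal L=\mathcal H+f(\phi_0)-\mu$. The form $Q$ splits into $\mathcal L+U_+$, $\mathcal L+U_-$ and two copies of $\mathcal L$. All have essential spectrum in $[\beta,\infty)$. The ground state of $\mathcal L$ is $\phi_0$, with eigenvalue zero, and $\mathcal L+U_-$ is positive definite because $U_->0$.

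For $\mathcal L+U_+$ we use a monotonicity argument in the spirit of Ref. \cite{Struwe}. The monotone function $\mu\mapsto\int\phi_0$ is differentiable almost everywhere. At such a point, $z=\phi_0(\mu+s)-\phi_0(\mu)\geq0$ satisfies $\|z\|_1=O(s)$ as $s\downarrow0$. The solutions are uniformly Lipschitz, so $\|z\|_\infty\to0$ as well. Subtracting the two equations gives
\[
(\mathcal L+U_+)z=s\phi_0(\mu+s)+O(z^2).
\]
Suppose that $\mathcal L+U_+$ has a nonpositive lowest eigenvalue, and let $y>0$ be its bounded eigenfunction. Pairing with $y$ gives $0\geq s[(y,\phi_0)+o(1)]$, which is impossible. $\square$

\medskip
Now take rings $\phi_1,\dots,\phi_p$ from Theorem 1, with a common $\beta$ and WNs $S_1,\dots,S_p$, in troughs $2\leq n_1<\dots<n_p=n$. Set $n_0=S_0=0$ for the core. Superpositions with arbitrary phases form a torus,
\[
\mathcal T=\Big\{\sum_{k=0}^p\phi_k\,\big(e^{iS_k\theta+i\vartheta_k},\,e^{-iS_k\theta+i\vartheta_k'}\big):\ \vartheta_k,\vartheta_k'\in\mathbb R\Big\}.
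\]

\medskip\noindent\textbf{Theorem 2.} For every $\beta$ as in Lemma 3 there is a constant $K$ with the following property. Suppose that each ring satisfies condition (\ref{sub}), and that $n_k-n_{k-1}\geq K\ln n$ for $k=1,\dots,p$. Then Eq. (\ref{GP}) has a nonempty compact set $\mathcal G$ of stationary states within $H^1$-distance $n^{-10}$ of $\mathcal T$. They are local minimizers of $\Omega$, and $\mathcal G$ is nonlinearly stable: for each $\gamma>0$, every solution that starts close enough to $\mathcal G$ in $H^1$ stays within $\gamma$ of it for all time. No symmetry of the perturbation is assumed, and the $k$-th ring keeps its WNs $\pm S_k$.

\medskip\emph{Proof.} Large $K$ forces $n$ and all $n_k$ with $k\geq1$ to be large. Call a quantity negligible if it is $O(n^{-J})$, where $J$ can be made as large as desired by increasing $K$. By Eq. (\ref{prof}), the overlaps of different constituents are negligible. Hence so are the gradient of $\Omega$ on $\mathcal T$ and the oscillation of $\Omega$ over $\mathcal T$. The tangent vectors of $\mathcal T$ are null vectors of the Hessian up to negligible errors.

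Fix $\Psi\in\mathcal T$, and let $Q$ be the quadratic part of $\Omega$ at $\Psi$. Put $d=KD\ln n$. Choose radial cutoffs with $\sum_k\zeta_k^2=1$ and $\sum_k|\nabla\zeta_k|^2\leq C/d^2$, such that $\zeta_k=1$ within $d/4$ of the $k$-th ring, or of the origin for $k=0$. On the support of $\zeta_k$, $Q$ differs negligibly from the form of the $k$-th constituent alone.

Suppose that each $\zeta_k\eta$ obeys its two phase conditions. Apply Lemma 3 and Eq. (\ref{coer}) to the terms of Eq. (\ref{IMS}). The gradient term is supported where both bounds hold with constants independent of $n$, so it is absorbed for large $K$. Thus $Q(\eta)\geq\kappa n^{-2}\|\eta\|^2$. Combining this with $Q(\eta)\geq\frac12\|\nabla\eta\|^2-C\|\eta\|^2$ gives
\begin{equation}
Q(\eta)\geq\kappa n^{-2}\|\eta\|_{H^1}^2 .
\label{H1}
\end{equation}

The same bound holds for every $\eta$ that is $H^1$-orthogonal to $\mathcal T$ at $\Psi$. Indeed, the phase conditions can be restored by adding a tangent vector. The linear system for its coefficients is diagonal up to negligible terms, so its norm is at most $n^C\|\eta\|_{H^1}$. Adding it changes $Q$ negligibly and does not decrease the $H^1$-norm.

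Let $s\leq1$ be the $H^1$-distance from $\psi$ to $\mathcal T$. The interaction density is $C^3$, and $\Psi$ is bounded uniformly in $n$. Expansion about the nearest point of $\mathcal T$, together with Eq. (\ref{H1}) and Sobolev's inequality, gives
\begin{equation}
\Omega(\psi)-\max_{\mathcal T}\Omega\geq\kappa n^{-2}s^2-Cs^3-n^{-30}.
\label{barrier}
\end{equation}
Take $\delta=\kappa'n^{-2}$ with $\kappa'$ small, and let $\mathcal N=\{s\leq\delta\}$. By Eq. (\ref{barrier}), the boundary of $\mathcal N$ is an energy barrier. Moreover, all points of $\mathcal N$ with $\Omega\leq\max_{\mathcal T}\Omega$ have $s\leq n^{-10}$.

Next we show that minimizing sequences in $\mathcal N$ are precompact. Since $\mathcal T$ is compact, a subsequence has the form $\psi+\xi_i$, with $\psi\in\mathcal N$, $\xi_i\rightharpoonup0$ and $\|\xi_i\|_{H^1}\leq3\delta$. The Brezis-Lieb lemma \cite{BL} gives $\Omega(\psi+\xi_i)=\Omega(\psi)+\Omega(\xi_i)+o(1)$. The essential spectrum of $\mathcal H-\mu$ lies in $[\beta,\infty)$, so
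\[
\Omega(\xi_i)\geq\kappa\|\xi_i\|_{H^1}^2-C\|\xi_i\|_{H^1}^4-o(1).
\]
Minimality forces $\xi_i\to0$. The set $\mathcal G$ of minimizers is thus nonempty and compact. It lies in the interior of $\mathcal N$, so it consists of stationary states.

Stability follows by the argument of Cazenave and Lions \cite{CL}. A solution starting near $\mathcal G$ has $\Omega$ close to the minimum, so it never crosses the barrier. If solutions starting ever closer to $\mathcal G$ reached distance $\gamma$ from it, they would supply a minimizing sequence with no limit point in $\mathcal G$.

Finally, average $\psi_{1,2}$ over $r$ in the trough $n_k$. By the one-dimensional Sobolev inequality, the average stays uniformly within $C\delta$ of a multiple of $e^{\pm iS_k\theta}$ whose modulus is at least $\kappa$. Its WN is therefore $\pm S_k$ at all times. $\square$

\medskip
To apply the theorem to one ring, choose finitely many values of $\beta$ from Lemma 3, with spacing below $0.0004\varepsilon$. By (A), \emph{for all large $n$, every WN from $2$ to $n/17$ is carried in the $n$-th trough by a nonlinearly stable state.}

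For many rings, use (B). Each $S_k$ can be chosen independently between $2$ and $n_k/32$. The troughs between $n/2$ and $n$ accommodate at least $n/(3K\ln n)$ rings, each with at least $n/70$ possible WNs. There are thus at least $e^{\kappa n}$ stable patterns at a single chemical potential. In the data-storage scheme proposed in Refs. \cite{Liu22,Liu23}, the number of permanently stored bits grows at least linearly with the radius.

\medskip\noindent\textbf{Corollary.} Fix a configuration as in Theorem 2. A nonlinearly stable set of stationary states with the same WNs also exists

(a) for the potential $V\big(\sqrt{x^2+(1+e)y^2}\big)$, if $|e|$ is small enough;

(b) in 3D with the additional trap $\omega_z^2z^2/2$, if $\omega_z$ is large enough and the couplings are scaled so that averaging over the transverse ground state returns Eq. (\ref{GP}).

\medskip\emph{Proof.} It suffices to preserve the barrier and the compactness argument. In case (a), rescaling $y$ turns the deformation into the extra term $\frac e2\|\partial_y\psi\|^2$ in $\Omega$. Both arguments survive for small $|e|$.

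In case (b), rescale $z$ so that the transverse operator, with its ground energy subtracted, is $\omega_zH_z$, where $H_z=\frac12(-\partial_z^2+z^2-1)$. The rescaled couplings do not depend on $\omega_z$. Write the field as $\psi(x,y)\pi^{-1/4}e^{-z^2/2}+\xi$, with $\xi$ orthogonal to the Gaussian. Define $\mathcal N$ using the norm
\[
\|\Psi\|_*^2=\|\Psi\|^2+\|\nabla_{x,y}\Psi\|^2+\omega_z(\Psi,H_z\Psi).
\]
On $\mathcal N$ we have $\|\xi\|_2=O(\omega_z^{-1/2})$ and $\|\xi\|_6=O(1)$. Hence $\xi\to0$ uniformly in $L^4$ and $L^5$ as $\omega_z\to\infty$. The quadratic part of the functional splits exactly, and $\xi$ contributes at least $\frac14\|\xi\|_*^2$ to it. Therefore
\[
\Omega_{\rm3D}\geq\Omega(\psi)+\tfrac14\|\xi\|_*^2-o(1)
\]
on $\mathcal N$, while $\Omega_{\rm3D}=\Omega(\psi)$ for $\xi=0$. The barrier persists, and the same splitting gives the bound on weakly null sequences. The quartic nonlinearity is still energy-subcritical in 3D, so the rest of the proof is unchanged. $\square$

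\section{Conclusion}

The radial lattice of Ref. \cite{Liu23} imposes no upper limit on the WN of stable HV droplets. Single self-bound rings are linearly stable for every $S\geq2$, in remote troughs and at suitable chemical potentials. They become unstable when the flow is supersonic, which gives a trapping capacity proportional to the trough's number at fixed density. With a vorticity-free core, single and nested rings are stable for all time under the full nonlinear dynamics, including weakly elliptic and tightly confined 3D settings.

The results have three limitations. We have not estimated how large $n$ and $K$ must be. The nested rings are separated by logarithmically many empty troughs, so adjacent rings are not covered. Finally, dense rings with $\mu>E_0$ have infinitely many negative-energy modes, and their stability remains supported by numerical evidence only.

\section{Appendix}

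Here we prove Lemma 1. Put $E_R=\pi^2/(2D^2)$, $h=\sqrt{V_0/E_R}\in[9.99,15.42]$ and $e_0=E_0/E_R$. In the variable $z=\pi x/D\in[0,\pi/2]$, with $s=\sin z$,
\[
\chi''=(h^2s^2-e_0)\chi,\qquad\chi'(0)=\chi'(\pi/2)=0 .
\]
For a comparison function $G$, let $\mathcal R=h^2s^2-G''/G$. The Wronskian $\mathcal W=\chi'G-\chi G'$ obeys $\mathcal W'=(\mathcal R-e_0)\chi G$. We use four choices, with $a=\sqrt{h^2-h}$ and $y=a\cos z$:
\[
\begin{array}{ll}
G_1=e^{-(h-1)s^2/2},&\mathcal R_1=h-1+s^2+(h-1)^2s^4,\\[2pt]
G_2=e^{h\cos z},&\mathcal R_2=h\cos z,\\[2pt]
G_3=\cosh y,&\mathcal R_3=h+y\tanh y-y^2/(h-1),\\[2pt]
G_4=se^{-(h-2)s^2/2},\qquad&\mathcal R_4=3h-5+4s^2+(h-2)^2s^4 .
\end{array}
\]

(a) For $G_1$, $\mathcal W$ vanishes at both ends and $\mathcal R_1$ increases, so $\mathcal W\leq0$. Thus $\chi$ decreases and $\chi\leq G_1$. For $G_2$, $\mathcal W(0)=0<\mathcal W(\pi/2)$ and $\mathcal R_2$ decreases. Hence $e_0<h$ and $\mathcal W\geq0$. This means that $E_0<1.95$ and $p\equiv-\chi'/\chi\leq hs$.

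By concavity of $\tanh$, $\mathcal R_3\geq h$ for $0\leq y\leq y_1=h-1.01$. Since $\mathcal W(\pi/2)=0$ for $G_3$, we get $\chi\leq\cosh y/\cosh y_1$ in this range. Therefore
\[
\rho_0\geq\frac{D\cosh^2y_1}{\pi a}\int_0^{y_1}\frac{dy}{\cosh^2y}\geq\frac{D}{2\pi h}\sinh(2h-2.02)>3.1\times10^6 .
\]

Next, $p'=p^2-h^2s^2+e_0\leq h$. With $t=-\ln\chi$, this gives $p^2\leq2ht$, or $dz\geq dt/\sqrt{2ht}$. The range of $t$ includes $[0,8]$. For every $F\geq0$ it follows that
\begin{equation}
\int_IF(\chi)\chi^2dr\geq\frac{D}{\pi\sqrt h}\int_{-4}^4F(e^{-\zeta^2/2})e^{-\zeta^2}d\zeta .
\label{dom}
\end{equation}
Taking $F=1$ gives $Z\geq0.999D/\sqrt{\pi h}\geq0.89$. The product of the lower bounds for $Z$ and $\rho_0$ increases with $h$ and exceeds $3\times10^6$ at $h=9.99$. Monotonicity of $\chi$ gives $\chi^2\rho\leq x$, and hence $\chi\rho/\rho_0\leq\sqrt{D/(2\rho_0)}\leq0.00103$.

(b) The function $G_4$ is positive on $(0,\pi/2]$, vanishes at $0$, and has zero slope at $\pi/2$. Factoring it out shows that $-d^2/dz^2+h^2s^2\geq\min\mathcal R_4=3h-5$ as a form on functions vanishing at $z=0$. Apply this to $y-y(r_k)\chi$, which makes the same contribution to $q$ as $y$. The claim follows with $\Delta=(2h-5)E_R$.

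(c) Take $\tilde\chi_k=\chi(1-\rho/\rho_0)$ on both halves of the trough. Then $q[\tilde\chi_k]=1/\rho_0$ and $\|\tilde\chi_k\|^2\geq Z-D^2/(2\rho_0)$.

(d) At zero angular momentum, the form of $\mathcal H-E_0$ is $q[y]-\int y^2/(8r^2)$. Use $\tilde\chi_1,\dots,\tilde\chi_4$ as trial functions. Convexity of $r^{-2}$ gives $d_4\geq1/(8r_4^2)-\tau\geq0.27\varepsilon$.

For the upper bound, impose the $k$ conditions $y(r_1)=\dots=y(r_k)=0$. For $r>kD$ the form is at least $-\int y^2/(8k^2D^2)$. For $r_1<r<kD$ it is nonnegative by (b). In the disk $r<r_1$, factor $G_4$ out of the 2D wave function. The radial Laplacian adds to $\mathcal R_4$ the term
\[
\frac{\cos z}{\pi/2-z}\Big[\frac1s-(h-2)s\Big]\geq-(h-2).
\]
The sum is at least $2h-3>e_0$, so the form is nonnegative there too. The min-max principle gives the claim.

(e) From $\chi\leq G_1$ we get $Z\leq De^{-b}I_0(b)$, where $b=(h-1)/2$ and $I_0$ is the modified Bessel function. Since $\sqrt{2\pi b}\,e^{-b}I_0(b)<1.05$ for $b>4$, this yields $D/(Z\sqrt{\pi h})>0.9$. By Eq. (\ref{dom}), the average $\langle F(\chi)\rangle$ is therefore $0.9$ times the Gaussian average, plus $0.1$ times a number between the minimum and maximum of $F$ on $[0,1]$. Extending the Gaussian integral to the whole line costs less than $10^{-7}\max|F|$. Up to this error, for $0.8\leq A\leq0.99$,
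\begin{align*}
0&\leq B_1(A)-0.9\Big(\frac{A^2}{\sqrt2}-\sqrt{\frac25}A^3\Big)\leq\frac{0.4}{27},\\
-\frac{1.6}{243}&\leq B_2(A)-0.9\Big(\frac32\sqrt{\frac25}A^3-\frac{A^2}{\sqrt2}\Big)\leq0.1\Big(\frac32A^3-A^2\Big).
\end{align*}
Substitution gives the stated values. The bound on $B_1(0.8)-B_1(0.88)$ follows by integrating $-B_1'=2B_2/A$. Finally, $B_2/A^2$ is increasing and $B_2(0.8)>0$, which gives both monotonicity statements. $\square$

\end{document}
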